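# Optimal acceleration of information in time-independent, translation-invariant boson systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that lattice bosons can transmit information with unbounded speed without any driving or inhomogeneity. For every $d\ge2$ and $\varepsilon>0$ we construct a time-independent, translation-invariant Hamiltonian consisting of the standard nearest-neighbor hopping and a finite-range density interaction. The interaction is nonnegative and grows at most linearly in the local particle number. Starting from states with a bounded number of bosons on every site, this Hamiltonian carries a bit over a distance $t^{d-\varepsilon}$ in time $t$, for arbitrarily large $t$. The exponent matches the upper bound of Kuwahara, Vu and Saito. This answers their question, and questions of Kuwahara and Lemm, for Hamiltonians of Bose–Hubbard type.

---

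In a quantum spin system with short-range interactions, signals travel at a bounded speed [1]. The proof fails for lattice bosons, because arbitrarily many particles can share a site. Linear or almost linear light cones have been recovered for special initial states: states with large particle-free regions [2–4], and certain stationary states and their local perturbations [5, 6]. In particular, Lemm, Rubiliani, Sigal and Zhang [4] obtained a linear light cone for localized initial states, even with long-range hopping and interactions.

For general states of bounded density, Kuwahara, Vu and Saito [7] proved a light cone of radius $t^d$, up to logarithms. Their bound covers all Hamiltonians of *Bose–Hubbard type*, meaning bounded nearest-neighbor hopping amplitudes plus an arbitrary finite-range function of the occupation numbers. See [8] for a shorter proof, [9] for a review and [10] for long-range systems.

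The exponent $d$ is attained in [7] by a protocol in which an external controller switches individual couplings on and off. Whether a time-independent Hamiltonian of this type can accelerate information at all was left open there. Kuwahara and Lemm [11, Questions 1 and 1′] asked whether such Hamiltonians have a finite propagation speed, or at least a smaller exponent. They obtained a smaller exponent for translation-invariant Hamiltonians and states with a strong $p$-body repulsion. The time-independent accelerating model of Eisert and Gross [12] is not of Bose–Hubbard type.

We consider Hamiltonians of the form

$$
H=H_0+\sum_{y\in\Lambda}w\big((n_{y+z})_{z\in Q}\big),\qquad H_0=-\sum_{x\sim y}a_x^*a_y. \tag{1}
$$

Here $\Lambda=(\mathbb Z/\ell\mathbb Z)^d$, the hopping runs over ordered nearest-neighbor pairs, $n_x=a_x^*a_x$, and $Q\subset\mathbb Z^d$ is a finite cube. The function $w$ does not depend on time, position or volume.

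Our main result, **Theorem 1**, gives a function $w$ for which (1) transmits a bit almost perfectly over a distance $t^{d-\varepsilon}$. **Theorem 2** concludes that the optimal light-cone exponent for the class (1) is exactly $d$, as it is under arbitrary driving. **Corollary 3** gives the consequences for Lieb–Robinson bounds, messaging and state control.

The idea of gathering bosons along a line comes from [7], where it is also suggested that the gathering could be done by reversing a time evolution. Our relay is reminiscent of billiard-ball logic [13], and its timing resembles the flying focus of optics [14]. The new ingredients are an exactly solvable collision for a collective coordinate and a screening argument that lets one fixed interaction work on infinitely many scales.

## I. Setup and main results

Distances are measured in the maximum norm. We write $N_X=\sum_{x\in X}n_x$, $N=N_\Lambda$ and $\alpha_t(A)=e^{itH}Ae^{-itH}$. Let $\mathcal B_X$ be the set of bounded operators on Fock space that are localized in $X$ and commute with $N$.

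Let $\mathcal F_q$ be the subspace on which $n_x\le q$ for all $x$. States in $\mathcal F_q$ have uniformly bounded particle and energy density.

**Theorem 1 (Accelerated signaling).** *Let $d\ge2$ and $\varepsilon>0$. There exist a cube $Q$, an integer $q$, a function $w:\mathbb N_0^Q\to\mathbb R$ with*

$$0\le w\le 10N_Q,$$

*and a projection $A\in\mathcal B_Q$ with the following property. For every $t$ in a sequence tending to infinity, there are a torus $\Lambda$, a unit vector $\Psi\in\mathcal F_q$ of fixed particle number, and a cube $Y\subset\Lambda$ with*

$$\operatorname{diam}Y\le20t,\qquad \operatorname{dist}(Q,Y)\ge t^{d-\varepsilon},$$

*together with a self-adjoint unitary $B\in\mathcal B_Y$ preserving $\mathcal F_q$, such that*

$$
\langle\Psi,\alpha_t(A)\Psi\rangle\le\frac1t,\qquad \langle B\Psi,\alpha_t(A)B\Psi\rangle\ge1-\frac1t. \tag{2}
$$

To state optimality, let $X_r$ be the $r$-neighborhood of $X$, and let $\alpha^{X_r}_t$ be the evolution generated by the terms of $H$ supported in $X_r$. Define $\beta(w)$ as the infimum of all $\beta$ such that, for every $q$, every finite $X$ and every $A\in\mathcal B_X$,

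$$
\lim_{t\to\infty}\ \sup_\Lambda\ \sup_{\Psi\in\mathcal F_q,\ \|\Psi\|=1}\Big|\big\langle\Psi,\big(\alpha_t(A)-\alpha_t^{X_r}(A)\big)\Psi\big\rangle\Big|=0,\qquad r=t^\beta. \tag{3}
$$

**Theorem 2 (Optimal light cone).** *For $d\ge2$, the supremum of $\beta(w)$ over all Hamiltonians (1) equals $d$.*

*Proof.* By [7, Result 2], the expression in (3) is at most $\exp(-c(r/t^d)^{1/d})$ once $r\ge t^d\operatorname{polylog}t$. Hence $\beta(w)\le d$.

Now take the data of Theorem 1 and $r<t^{d-\varepsilon}$. Then $\alpha_t^{Q_r}(A)$ commutes with $B$, so it has the same expectation in $\Psi$ and $B\Psi$. By (2), the approximation error is at least $1/2-1/t$ in one of these states. Hence $\beta(w)\ge d-\varepsilon$. ∎

## II. Applications

For localized initial states and pair interactions, [4] bounds commutators, messaging times and state control outside a linear light cone. For the class (1) at bounded density, all three types of bound can fail at distance $t^{d-\varepsilon}$.

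**Corollary 3.** *In the setting of Theorem 1, the following hold.*

*(a) Weak Lieb–Robinson bounds. The unit vector $\Psi'=(\Psi+iB\Psi)/\sqrt2\in\mathcal F_q$ satisfies $|\langle\Psi',[\alpha_t(A),B]\Psi'\rangle|\to1$.*

*(b) Quantum signals. A sender who either applies $e^{-i\pi B/2}$ or does nothing transmits one bit to $Q$ with error probability at most $1/t$.*

*(c) State control. The restrictions to $Q$ of $e^{-itH}\Psi$ and $e^{-itH}B\Psi$ have fidelity at most $2t^{-1/2}$.*

*Proof.* By (2), up to errors $O(t^{-1/2})$, the projection $\alpha_t(A)$ annihilates $\Psi$ and fixes $B\Psi$. These two vectors are therefore asymptotically orthogonal, and the commutator maps them to $B\Psi$ and $-\Psi$, respectively. So the expectation in (a) tends to $-i$. Part (b) follows from $e^{-i\pi B/2}=-iB$. Part (c) holds because measuring $A$ cannot decrease the fidelity. ∎

## III. Key steps in the proof

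*a. A fast collective coordinate.* Put $M$ bosons in one orbital that is supported on a few sites and carries a current in the direction $e_1$. Their dipole moment $D$ changes by at most one in each hop. It evolves exactly like a single particle on $\mathbb Z$, with a conserved hopping amplitude of order $M$. A narrow wave packet in $D$ therefore crosses zero in a time $\Delta\approx1/M$, unless a barrier of height $5M$ on $\{D\ge0\}$ reflects it.

*b. A chain of reflections.* We let free evolution focus such packets at points $y_j=jKe_1$ at times $j\Delta$. The interaction assigns energy $5M$ to two neighboring focused packets with

$$D_{j-1}<0\le D_j .$$

If the sender does nothing, the dipole moments cross zero in order and this energy is never felt. If the sender reverses the current of packet $0$, then packet $1$ meets a barrier and is reflected. This creates a barrier for packet $2$, and so on. Particles do not travel with the signal.

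In time $t$, free evolution can gather $M\approx t^{d-1}$ bosons per packet from a dilute gas. The signal then covers a distance of about $t/\Delta\approx t^d$.

*c. One interaction for all scales.* A fixed $w$ must contain such terms for infinitely many $M$. The gas used at a large scale passes through all smaller densities in a large space-time volume, where it would activate the terms meant for smaller scales.

To prevent this, each term requires two adjacent hyperplanes to be occupied, and it is switched off if certain nearby sites hold more than $M$ bosons. We then add a random coherent wave that vanishes on every second hyperplane. This wave cannot activate any term by itself, but it switches off the smaller scales wherever the packets are not yet dilute.

The Supplemental Material contains the complete proof.

## IV. Conclusions

Time independence and translation invariance of the Hamiltonian do not lower the light-cone exponent for systems of Bose–Hubbard type. This remains true when the interaction is nonnegative and bounded by a multiple of the local particle number. A better general bound must use further properties of the interaction or of the initial state, as in [11].

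Our interaction is a designed, non-polynomial function whose range depends on $\varepsilon$. The initial states are not translation invariant, and the times form a sparse sequence. The construction does not decide whether the standard on-site interaction $Un_x(n_x-1)$ has a linear light cone.

---

# Supplemental Material

Here we prove Theorem 1.

**Proof outline.** We write down two approximate solutions of the Schrödinger equation. One is a free solution. In the other, the packets are reflected one after another. We show that the interaction produces these reflections and is otherwise negligible along both solutions. Duhamel's formula then gives the theorem.

**Organization.** Section A defines the interaction. Section B collects dispersive estimates, and Section C treats a single packet. Section D constructs the approximate solutions, Section E estimates their errors, and Section F concludes.

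## A. The interaction

Fix $0<\delta\le1/100$ and set

$$q=\lceil100d/\delta\rceil,\qquad k=1000d.$$

Let $K\ge100(k+q)$ be an integer, to be taken large depending only on $d$ and $\delta$. Write $x=(x_1,x_\perp)$ and $Q_r(y)=\{x:|x-y|\le r\}$. Define

$$
\begin{aligned}
S&=\{0\}\times\{-1,1\}^{d-1},\\
Z&=\{x:\ x_1\in\{0,1\},\ K\le|x_2|<K+q,\ x_i=0\text{ for }i\ge3\},\\
D_y&=\sum_{x\in Q_{2k}(y)}\big(x_1-y_1-\tfrac12\big)n_x .
\end{aligned}
$$

In a given occupation configuration, we call $y$ *$M$-focused* if both $N_{y+S}$ and $N_{y+e_1+S}$ are at least $M/2-M^{3/4}$. Set

$$
w_{y,M}=5M\,\mathbf 1[y\text{ and }y-Ke_1\text{ are }M\text{-focused}]\ \mathbf 1[N_{y+Z}\le M]\ \mathbf 1[D_{y-Ke_1}<0\le D_y]. \tag{S1}
$$

Choose even integers with $M_1\ge2^{d+1}q$ and $M_{i+1}\ge e^{M_i}$. The interaction at $y$ is

$$w_y=\sum_iw_{y,M_i}.$$

It is a fixed function $w$ of the occupation numbers in $y+Q$, where $Q=Q_{2K}(0)$. If $w_{y,M_i}\ne0$, then $N_{y+Q}\ge M_i$. Hence $0\le w\le10N_Q$.

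From now on, $M$ is a large member of the sequence $(M_i)$. We put

$$
\Delta=M^{-1+2\delta},\quad \tau=M^{-1/10},\quad T_0=M^{\frac{1+\delta}{d-1}},\quad T=M^\delta T_0,\quad L=\lfloor T_0/\Delta\rfloor,\quad \ell=M^3 .
$$

For $0\le j\le L$, packet $j$ will focus at $y_j=jKe_1$ at time $t_j=j\Delta$. The evolution starts at time $-T$ and ends at $t_*=t_L+\Delta/2$. All estimates are uniform in $t\in[-T,t_*]$.

Constants $C,c>0$ depend only on $d$ and $\delta$, and $M$ is taken large after $K$ is fixed. A vector is *negligible* if its norm is $O(M^{-10d})$. An event about occupation numbers is negligible in a state if the corresponding projection of the state is negligible. An event holds *almost certainly* if its complement is negligible.

## B. Preliminaries

Let $G(s)=e^{-ish}$ be the one-particle propagator of $H_0=\mathrm d\Gamma(h)$, and let $G_\perp(s)$ be its transverse factor. On $\mathbb Z^d$ its kernel is $G(x,s)=\prod_iu(x_i,s)$, where

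$$u(m,s)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{imp+2is\cos p}\,dp=i^{|m|}J_{|m|}(2s).$$

With $\langle s\rangle=1+|s|$, we have

$$|G(x,s)|\le(e|s|/|x|)^{|x|}\qquad(x\ne0), \tag{S2}$$

$$|u(m,s)|\le C\langle s\rangle^{-1/4}\big\langle|m|-2|s|\big\rangle^{-1/4}, \tag{S3}$$

$$|u(m+1,s)+u(m-1,s)|\le C\langle s\rangle^{-1/2}. \tag{S4}$$

Estimate (S2) follows from $|J_m(2s)|\le|s|^m/m!$. Estimate (S3) combines the uniform bounds $|J_m(r)|\le Cr^{-1/3}$ [15] and $\big|r^2-|m^2-\frac14|\big|^{1/4}|J_m(r)|\le C$ [16].

In (S4), the integral has the amplitude $2\cos p$, which vanishes where the phase degenerates. By van der Corput's lemma, the region $|\cos p|\sim2^{-i}$ contributes at most $C2^{-i}(2^{-i}|s|)^{-1/2}$, and we sum over $i$. Filtering out these frequencies is a standard device; cf. [17].

For $|s|\le M^2$, passing from $\mathbb Z^d$ to $\Lambda$ changes the kernel by $O(e^{-M})$. We suppress this error.

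Let $F$ be convolution with the indicator function of $S$, and define

$$\gamma_j(x,t)=\max_{|z|\le4k}\big|\big(G(t-t_j)F\delta_{y_j+z}\big)(x)\big| .$$

**Lemma S1 (Dispersion).**

*(i) We have $\sum_{j:\,|x-y_j|\ge K/4}\gamma_j\le CK^{-1/2}$. In particular, $\sum_j\gamma_j\le C$.*

*(ii) If $t\le-T_0$ or $|x_\perp|\ge40T_0$, then $\sum_j\gamma_j^2\le CM^{-1-\delta}$.*

*(iii) If $|t-t_j|\le1$ and $|x-y_i|\ge K|i-j|/3$ for all $i$, then*

$$\sum_{i\ne j}\gamma_i\le CK^{-1/2}(|t-t_j|+\Delta)^{K/4}.$$

*Proof.* Put $s_j=t-t_j$. Call $j$ timelike if $|x-y_j|\le100k\langle s_j\rangle$. For all other $j$, (S2) gives $\gamma_j\le Ce^{-|x-y_j|/2}$.

We have $|s_i-s_j|=\Delta|y_i-y_j|/K$ and $\Delta\to0$. So all timelike $j$ have $\langle s_j\rangle$ within a factor two of a single number $s\ge1$, and there are at most $1+Cs/K$ of them. For fixed $z$, the numbers $|x_1-jK-z_1|-2|s_j|$ form at most two monotone sequences with steps of size at least $K/2$. Apply (S3) in the first coordinate and (S4) in the others. Summing over timelike $j$ gives

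$$
\sum\gamma_j\le Cs^{-(d-1)/2}\big(s^{-1/4}+s^{1/2}/K\big),\qquad \sum\gamma_j^2\le Cs^{1-d}.
$$

A timelike index with $|x-y_j|\ge K/4$ forces $s\ge cK$. Since $d\ge2$, this proves (i).

If $t\le-T_0$, then $s\ge T_0/2$ and the remaining indices contribute an exponentially small amount. This gives (ii) in that case. If $t>-T_0$ and $|x_\perp|\ge40T_0$, then $|s_j|\le2T_0$, and (ii) follows from (S2).

For (iii), (S2) gives $\gamma_i\le C\big(4e(|s_j|+\Delta)/K\big)^{K|i-j|/4}$. Sum over $i\ne j$. ∎

## C. A single packet

In this section there are $M$ bosons on $\mathbb Z^d$. Let

$$
v=\frac{\delta_0+i\delta_1}{\sqrt2}\in\ell^2(\mathbb Z),\qquad g=2^{-(d-1)/2}\mathbf 1_{\{-1,1\}^{d-1}},\qquad D=\sum_x\big(x_1-\tfrac12\big)n_x .
$$

The operator $D$ is integer-valued because $M$ is even. Fix $f\in C_c^\infty((-1,1))$ with $f(0)=1$, and define the unit vector

$$\psi=c_M\,f(D/M^\delta)\,(v\otimes g)^{\otimes M}.$$

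In the product state, $D=0$ has probability $2^{-M}\binom M{M/2}$. Hence $c_M\le CM^{1/4}$.

We use three trajectories:

- $\psi^{\rm free}(s)=e^{-isH_0}\psi$;
- $\psi^{\rm flip}(s)=e^{-isH_0}(-1)^{N_{e_1+S}}\psi$;
- $\psi^{\rm refl}(s)$, which equals $\psi^{\rm free}(s)$ for $s\le-\Delta/2$, evolves under $H_0+5M\,\mathbf 1[D\ge0]$ for $|s|\le\Delta/2$, and evolves under $H_0$ afterwards.

Set $\chi(s)=e^{isH_0}\psi^{\rm refl}(s)$. Since $D$ involves only first coordinates, every particle in $\chi(s)$ has the transverse orbital $g$. Let $P$ project onto the configurations in which every particle has $|x_1|\le k$.

**Lemma S2 (Reflection of a packet).**

*(i) For $|s|\ge\Delta/2$, almost certainly $sD>0$ in $\psi^{\rm free}(s)$, $sD<0$ in $\psi^{\rm flip}(s)$, and $D<0$ in $\psi^{\rm refl}(s)$.*

*(ii) Along each trajectory, the origin is almost certainly $M$-focused for $|s|\le2\Delta$. For $|s|\le\tau$, almost certainly at most $M/10$ particles lie outside $S\cup(e_1+S)$.*

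*(iii) The vectors $(1-P)\chi(s)$ and $(1-P)\chi'(s)$ are negligible.*

*Proof.* (i) The transverse hopping commutes with $D$ and with the longitudinal hopping, so we may ignore it.

*Reduction to one particle.* The longitudinal hopping is $-(\mathsf J+\mathsf J^*)$, where $\mathsf J=\sum_xa^*_{x+e_1}a_x$. In momentum space, $\mathsf J$ is multiplication by $\sum_{l=1}^Me^{-ip_l}$. Thus $\mathsf J$ is normal and injective, and $\mathsf J=\varrho\,\mathsf U$ with $0\le\varrho\le M$ and $\mathsf U$ unitary.

Since $\mathsf J$ raises $D$ by one, $\varrho$ commutes with $D$ and $\mathsf U$ raises $D$ by one. The Hilbert space is therefore $\ell^2(\mathbb Z)\otimes\ker D$. Here $D$ is the position and $\mathsf U$ is the shift on the first factor, while $\varrho$ acts on the second. Writing $\mathsf U=e^{-i\theta}$, the hopping becomes $-2\varrho\cos\theta$.

*Localization of $\psi$.* In $v^{\otimes M}$ the momenta are independent, and $\mathsf J$ has mean $-iM/2$. By Hoeffding's inequality, $|\mathsf J/M+i/2|\le1/100$ up to exponentially small probability.

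The operator $f(D/M^\delta)$ is an integral of the unitaries $e^{i\kappa D/M^\delta}$ against a Schwartz function of $\kappa$. Each of them rotates $\mathsf J$ by the angle $\kappa/M^\delta$. Consequently

$$\psi=\mathbf 1[\varrho\ge M/4]\,\zeta(\theta)\psi+O(M^{-\infty}),$$

where $\zeta\in C_c^\infty((\pi/4,3\pi/4))$ equals one on $[\pi/3,2\pi/3]$. Also, $\psi$ is supported in $|D|\le M^\delta$. It thus suffices to treat the vectors $\zeta(\theta)\delta_{m'}\in\ell^2(\mathbb Z)$, uniformly in $|m'|\le M^\delta$ and $\varrho\in[M/4,M]$.

*Scattering.* Define $z\in(0,1/2)$ and $r$ by

$$z+z^{-1}=\frac{5M}\varrho+2\cos\theta,\qquad r=-\frac{1-ze^{-i\theta}}{1-ze^{i\theta}}.$$

Both are smooth in $\theta$, uniformly in $\varrho$. The function

$$
e_\theta(m)=\begin{cases}e^{i\theta m}+re^{-i\theta m},&m\le0,\\(1+r)z^m,&m\ge-1,\end{cases}
$$

is consistently defined at $m=-1,0$. It is a generalized eigenfunction of $-\varrho(\mathsf U+\mathsf U^*)+5M\,\mathbf 1[m\ge0]$ with eigenvalue $-2\varrho\cos\theta$. Hence

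$$
\eta(m,s)=\frac1{2\pi}\int\zeta(\theta)\,e^{-i\theta m'+2is\varrho\cos\theta}\,e_\theta(m)\,d\theta
$$

solves the Schrödinger equation with the barrier. Replacing $e_\theta(m)$ by $e^{i\theta m}$ or by $re^{-i\theta m}$ gives free solutions $\eta_{\rm in}$ and $\eta_{\rm out}$. The first is the free evolution of $\zeta(\theta)\delta_{m'}$.

For $|s|\ge\Delta/2$ we have $|s|\varrho\sin\theta\ge cM^{2\delta}\gg|m'|$ on the support of $\zeta$. Repeated integration by parts shows that each of the following is $O(M^{-\infty})$ in $\ell^2$:

- $\eta_{\rm in}$ on $\{sm\le0\}$;
- $\eta_{\rm out}$ on $\{sm\ge0\}$;
- $\eta$ on $\{m\ge0\}$, where the amplitude $(1+r)z^m$ and its $\theta$-derivatives decay exponentially in $m$.

Up to $O(M^{-\infty})$, it follows that $\eta=\eta_{\rm in}$ at $s=-\Delta/2$ and $\eta=\eta_{\rm out}$ at $s=\Delta/2$. This proves the claims for $\psi^{\rm free}$ and $\psi^{\rm refl}$.

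Finally, $(-1)^{N_{e_1+S}}\psi=\pm(-1)^D\psi$, and $(-1)^D$ anticommutes with $\mathsf J+\mathsf J^*$. So $D$ has the same distribution in $\psi^{\rm flip}(s)$ as in $\psi^{\rm free}(-s)$.

(ii) Let $R$ be an integer-valued function of the occupation numbers that changes by at most one in a hop. Let $\lambda$ be the norm of the part of $H_0$ that changes $R$. Consider any product of evolutions under $H_0$ plus diagonal terms, of total duration $\sigma$. Expanding in the part that changes $R$ shows that the amplitude for $R$ to change by at least $l$ is at most

$$\sum_{i\ge l}\frac{(\lambda\sigma)^i}{i!}. \tag{S5}$$

Inserting diagonal projections does not affect this bound.

In $\psi$, the numbers $N_S$ and $N_{e_1+S}$ sum to $M$, and each is within $M^\delta$ of $M/2$. Apply (S5) with $\lambda\le4dM$ and $\sigma\le|s|+\Delta$. Taking $R$ to be either number and $l=M^{3/4}/2$ gives the first claim. Taking $R$ to be their sum and $l=M/10$ gives the second.

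(iii) Let $R$ be the largest value of $|x_1|$ among the particles. In $\psi$ we have $R\le1$. A hop that increases $R$ moves a boson into an empty hyperplane, so the part of $H_0$ raising $R$ has norm at most $\sqrt{2M}$. Thus $\lambda\le3\sqrt M$.

For $|s|<\Delta/2$,

$$i\chi'(s)=5M\,e^{isH_0}\,\mathbf 1[D\ge0]\,\psi^{\rm refl}(s), \tag{S6}$$

and $\chi'(s)=0$ for $|s|>\Delta/2$. By (S5) with $\sigma\le2\Delta$ and $l=k$, both vectors in (iii) are $O(M^{1-k/3})$. ∎

## D. The approximate solutions

### 1. The screening field

Let $\xi(x_\perp)$ be independent standard complex Gaussian variables for $|x_\perp|\le100T_0$, and let $\xi=0$ elsewhere. The hopping in the first coordinate annihilates $\sin(\pi x_1/2)$, and $4$ divides $\ell$. Hence

$$\varphi_0(x,t)=M^{\delta/8}\sin(\pi x_1/2)\,\big(G_\perp(t)\xi\big)(x_\perp)$$

is a free solution. It vanishes whenever $x_1$ is even.

We must remove this field near each packet at its focusing time. Choose $f_j$ supported in $Q_{4k}(y_j)$ such that

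$$Ff_j=\varphi_0(\cdot,t_j)\quad\text{on }Q_{3k}(y_j).$$

To do so, solve the recursion $f(m+1)+f(m-1)=b(m)$ in each transverse coordinate in turn. This makes $f_j$ a fixed linear function, of norm at most $C$, of the values of $\varphi_0(\cdot,t_j)$ on $Q_{3k}(y_j)$. Define

$$\varphi(t)=\varphi_0(t)-\varphi_1(t),\qquad \varphi_1(t)=\sum_jG(t-t_j)Ff_j .$$

This is a centered, circularly symmetric complex Gaussian field, and $\varphi(t)=G(t)\varphi(0)$.

**Lemma S3 (Screening field).**

*(i) We always have $\mathbb E|\varphi(x,t)|^2\le CM^{\delta/4}$. If $x\in Q_{2k}(y_j)$ and $|t-t_j|\le\tau$, then $\mathbb E|\varphi(x,t)|^2\le M^{-100d}$.*

*(ii) If $x_1$ is even, and $t\le-T_0$ or $|x_\perp|\ge40T_0$, then $\mathbb E|\varphi(x,t)|^2\le CM^{-\delta/4}$. At $t=-T$ this bound holds for every $x$.*

*(iii) Let $t\ge-T_0$. Take $q$ sites with odd first coordinate and distinct transverse coordinates satisfying $K\le|x_\perp|\le50T_0$. The covariance matrix of $\varphi(t)$ on these sites is at least $M^{\delta/4}/4$.*

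*Proof.* Let $|t|,|t'|\le2T_0$ and $|x_\perp|,|x'_\perp|\le50T_0$. Unitarity and (S2) give, up to $O(M^{-\infty})$,

$$
\mathbb E\,\varphi_0(x,t)\overline{\varphi_0(x',t')}=M^{\delta/4}\sin\frac{\pi x_1}2\,\sin\frac{\pi x_1'}2\;G_\perp(x_\perp-x'_\perp,t-t'). \tag{S7}
$$

By (S3), the entries of $f_i$ and $f_j$ thus have covariances at most $CM^{\delta/4}\langle t_i-t_j\rangle^{-1/4}$. Therefore, for all $x$ and $t$,

$$
\mathbb E|\varphi_1(x,t)|^2\le CM^{\delta/4}\sum_{i,j}\gamma_i\gamma_j\langle t_i-t_j\rangle^{-1/4}. \tag{S8}
$$

(i) The first claim follows from (S8), Lemma S1(i) and $\mathbb E|\varphi_0|^2\le M^{\delta/4}$. For the second, write

$$\varphi(t)=G(t-t_j)\big(\varphi_0(t_j)-Ff_j\big)-\sum_{i\ne j}G(t-t_i)Ff_i .$$

The function in parentheses vanishes within distance $k$ of $x$. By (S2) and Lemma S1(iii), the standard deviation at $x$ is $O(M^{\delta/8}\tau^k)$, and $\tau^k=M^{-100d}$.

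(ii) Split (S8) at $|i-j|=M$, that is, at $|t_i-t_j|=M^{2\delta}$. By Lemma S1(i) and (ii), the double sum is at most

$$(2M+1)\sum_j\gamma_j^2+M^{-\delta/2}\Big(\sum_j\gamma_j\Big)^2\le CM^{-\delta/2}.$$

This bounds $\varphi_1$ for either parity of $x_1$, and $\varphi_0$ vanishes for even $x_1$. At $t=-T$, (S3) also gives

$$\mathbb E|\varphi_0(x,-T)|^2\le CM^{\delta/4}(T_0/T)^{1/2}=CM^{-\delta/4}.$$

(iii) By (S7), the covariance of $\varphi_0(t)$ on these sites is $M^{\delta/4}$ times the identity, up to $O(M^{-\infty})$. By (S8) and Lemma S1(i), the covariance of $\varphi_1(t)$ has norm at most $CqM^{\delta/4}/K$. For large $K$, the claim follows from the triangle inequality applied to each linear combination of the $q$ values. ∎

### 2. Assembling the packets

Let $E_j$ be the space of orbitals $b\otimes g$ with $b$ supported in $[jK-k,jK+k]$. By the definition of $\gamma_j$,

$$\big\|\mathbf 1_{\{x\}}G(t-t_j)|_{E_j}\big\|\le C\gamma_j(x,t).$$

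Define $\Theta:\bigoplus_jE_j\to\ell^2(\Lambda)$ to be $G(-t_j)$ on $E_j$. Lemma S1(iii) gives $\|\Theta^*\Theta-1\|=O(\Delta^{K/4})$.

We write $\Gamma(\cdot)$ for second quantization by tensor powers. The packets contain $(L+1)M\le M^3$ particles in total. On states with at most that many particles, $\Gamma(\Theta)$ preserves norms up to a negligible error.

Let $W(\varphi)=e^{a^*(\varphi)-a(\varphi)}$ be the Weyl operator. For $M$-particle vectors $\chi_j$ over $E_j$ with $\|\chi_j\|\le1$, set

$$
\Phi(t)=W(\varphi(t))\,\Gamma(G(t)\Theta)\,(\chi_0\otimes\dots\otimes\chi_L). \tag{S9}
$$

If the $\chi_j$ are constant in time, then $i\partial_t\Phi=H_0\Phi$. From now on, squared norms and probabilities include the expectation over $\xi$.

The two approximate solutions are the following instances of (S9), with each packet translated to its center $y_j$.

- In $\Phi^0$, every $\chi_j$ equals $\psi$.
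- In $\Phi^1$, we take $\chi_0=(-1)^{N_{e_1+S}}\psi$ and $\chi_j=P\chi(t-t_j)$ for $j\ge1$.

Both have norm one up to a negligible error.

**Lemma S4 (Local factorization).** *Let $|t-t_j|\le\tau$ and $R=Q_{2k}(y_j)$. Up to a negligible error,*

$$\Phi(t)=\big[\Gamma\big(\mathbf 1_RG(t-t_j)\big)\chi_j\big]\otimes\Xi,$$

*where $\Xi$ belongs to the Fock space over $\Lambda\setminus R$, does not depend on $\chi_j$, and has norm at most $2$.*

*Proof.* Let $\Theta'$ equal $\mathbf 1_RG(t-t_j)$ on $E_j$ and $\mathbf 1_{R^c}G(t)\Theta$ on the other summands. By (S2) and Lemma S1(iii), $\|G(t)\Theta-\Theta'\|=O(\tau^k)$. Telescoping the tensor powers, we may replace $G(t)\Theta$ by $\Theta'$ in (S9) at a cost $O(M^3\tau^k)$.

The Weyl operator factorizes over $R$ and $R^c$. Its factor in $R$ can be dropped by Lemma S3(i) and the inequality

$$\|(W(b)-1)\Phi'\|\le2\|b\|\,\|(N+1)^{1/2}\Phi'\|. \tag{S10}$$

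What remains has the stated form. ∎

Together with Lemma S2(iii), this shows that Lemma S2(i) and (ii) apply to packet $j$ inside $\Phi^0(t)$ and $\Phi^1(t)$ whenever $|t-t_j|\le\tau$. In these statements $D$ becomes $D_{y_j}$, and only particles in $Q_{2k}(y_j)$ are counted.

**Lemma S5 (Occupation tails).** *The following hold in every state (S9).*

*(i) Let $\Sigma$ be a set of at most $4q+2^d$ sites, and define $\mu$ by*

$$\sqrt\mu=M^{1/4}+\sqrt M\sum_j\big\|\mathbf 1_\Sigma G(t-t_j)|_{E_j}\big\|.$$

*If $\mu\le M$, then the event $N_\Sigma\ge\mu+M^{3/4}$ is negligible.*

*(ii) For $(x,t)$ as in Lemma S3(ii), the event $n_x\ge q$ is negligible.*

*Proof.* Moving $a_x$ through the two operators in (S9) turns it into $\varphi(x,t)+\sum_jb_{j,x}$, where $b_{j,x}$ is an annihilation operator over $E_j$. On states with at most $M$ particles over $E_j$, the column operator $(b_{j,x})_{x\in\Sigma}$ has norm at most $\sqrt M\,\|\mathbf 1_\Sigma G(t-t_j)|_{E_j}\|$.

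(i) By Lemma S3(i) and Gaussian tails, $\|\mathbf 1_\Sigma\varphi(t)\|\le M^{1/4}$ except with probability $O(M^{-\infty})$. For each such sample and each $l$,

$$
\big\langle N_\Sigma(N_\Sigma-1)\cdots(N_\Sigma-l+1)\big\rangle=\sum_{x^1,\dots,x^l\in\Sigma}\|a_{x^1}\cdots a_{x^l}\Phi\|^2\le4\mu^l .
$$

Take $l=\lfloor\sqrt M\rfloor$. By Markov's inequality, the probability in question is at most $4\big(\mu/(\mu+M^{3/4}-l)\big)^l\le4e^{-cM^{1/4}}$.

(ii) Expand $(\sum_jb_{j,x})^l$. Each $\chi_j$ has a definite particle number, so different monomials give orthogonal vectors. Every multinomial coefficient is at most $l!$, and therefore

$$\Big\|\Big(\sum_jb_{j,x}\Big)^l\bigotimes_j\chi_j\Big\|^2\le l!\,\Big(CM\sum_j\gamma_j^2\Big)^l .$$

Using Lemm as S1(ii) and S3(ii), we conclude that

$$\|a_x^q\Phi\|^2\le C\,\mathbb E\Big(|\varphi(x,t)|^2+M\sum_j\gamma_j^2\Big)^q\le CM^{-\delta q/4}\le CM^{-25d}.$$

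The left side dominates the probability that $n_x\ge q$. ∎

## E. Control of the interaction

We first remove all scales other than $M$.

**Lemma S6 (Other scales).** *For every $y$ and every state (S9),*

$$\|(w_y-w_{y,M})\Phi(t)\|=O(M^{1-10d}).$$

*Proof.* The sum of the terms with $M_i>M$ is a diagonal operator bounded by $10N\,\mathbf 1[N\ge e^M]\le10e^{-M}N^2$. The norm $\|N^2\Phi\|$ is polynomially bounded in $M$, so these terms are negligible.

The remaining scales satisfy $M_i\le\log M$, and the sum of their terms is at most $10\log M$. This sum vanishes unless both of the following events occur.

(a) Some site of $(y+S)\cup(y+e_1+S)$ with even first coordinate holds at least $q$ bosons.

(b) $N_{y+Z}\le\log M$.

For (a), we used $M_i/2-M_i^{3/4}\ge M_1/4\ge2^{d-1}q$. If $t\le-T_0$ or $|y_\perp|\ge45T_0$, then (a) is negligible by Lemma S5(ii).

Otherwise we show that (b) is negligible. The set $y+Z$ contains a set $\Sigma$ of $q$ sites as in Lemma S3(iii): choose the odd hyperplane, and the side of $Z$ pointing away from $x_2=0$. The Gaussian vector $\varphi(t)|_\Sigma$ then has a density bounded by $\pi^{-q}(4M^{-\delta/4})^q$.

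Let $\rho$ be the reduced density matrix on $\Sigma$ of the vector to which $W(\varphi(t))$ is applied in (S9). It does not depend on $\xi$, and $\operatorname{Tr}\rho\le2$. The Weyl operators satisfy

$$\pi^{-q}\int_{\mathbb C^q}W(b)\,\rho\,W(b)^*\,db=(\operatorname{Tr}\rho)\,\mathbf 1 .$$

Hence the reduced state of $\Phi(t)$ on $\Sigma$, averaged over $\xi$, is at most $2(4M^{-\delta/4})^q$ times the identity. The projection $\mathbf 1[N_\Sigma\le\log M]$ has rank at most $(1+\log M)^q$. So (b) has probability at most $C(\log M)^qM^{-25d}$. ∎

Next, the scale $M$ can act only at the intended places and times.

**Lemma S7 (No accidental focus).** *In $\Phi^0(t)$ and $\Phi^1(t)$, the event that $y$ is $M$-focused is negligible unless $y=y_j$ and $|t-t_j|\le\tau$ for some $j$.*

*Proof.* We first note that, uniformly in $z\in\mathbb Z^{d-1}$,

$$
\big\|\mathbf 1_{z+\{-1,1\}^{d-1}}G_\perp(s)g\big\|\le1-c\min(1,s^2). \tag{S11}
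$$

It suffices to check this in one transverse coordinate, where the evolved orbital has Fourier transform $\sqrt2\cos p\;e^{2is\cos p}$. For small $s$, each of the sites $-1,0,1$ carries mass at least $cs^2$, and the set in (S11) misses one of them. For large $|s|$, use (S4). For intermediate $s$, use continuity and the fact that this Fourier transform is not a trigonometric polynomial.

Let $y_j$ be a center nearest to $y$. Put $s=t-t_j$ and $\Sigma=(y+S)\cup(y+e_1+S)$. If $y$ is $M$-focused, then $N_\Sigma\ge M-2M^{3/4}$.

We apply Lemma S5(i). The term of packet $j$ is bounded by (S11) with $z=y_\perp$. By Lemma S1(i) and (iii), the other terms sum to at most $CK^{-1/2}\min(1,(|s|+\Delta)^2)$. There are three cases.

*Case 1: $|s|>\tau$.* For large $K$ we obtain $\sqrt\mu\le M^{1/4}+\sqrt M(1-c\tau^2)$. Thus $\mu\le M-cM^{4/5}$, and the event is negligible.

*Case 2: $|s|\le\tau$ and $y_\perp\ne0$.* The set $y_\perp+\{-1,1\}^{d-1}$ contains at most half of the support of $g$. Thus $\mu\le(1/2+o(1))M$, with the same conclusion.

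*Case 3: $|s|\le\tau$, $y_\perp=0$ and $y\ne y_j$.* One of the two sets $y+S$ and $y+e_1+S$, call it $\Sigma'$, is disjoint from $(y_j+S)\cup(y_j+e_1+S)$. Focusing requires $N_{\Sigma'}\ge M/4$.

If $\Sigma'\subset Q_{2k}(y_j)$, this is negligible by Lemmas S4 and S2(ii). Otherwise $\Sigma'$ is disjoint from that cube. Then (S2) and Lemma S1(iii) give $\mu=O(\sqrt M)$ for $\Sigma'$, and Lemma S5(i) applies again. ∎

**Proposition S8 (Error in the Schrödinger equation).** *For $b=0,1$ and almost every $t\in[-T,t_*]$,*

$$\|(i\partial_t-H)\Phi^b(t)\|=O(M^{1-7d}).$$

*Proof.* The torus has $M^{3d}$ sites, so an error $O(M^{1-10d})$ per site is acceptable. By Lemmas S6 and S7, it remains to consider the terms $w_{y_j,M}$ with

$$1\le j\le L,\qquad |t-t_j|\le\tau,\qquad |t-t_{j-1}|\le\tau .$$

For these terms, Lemma S2 applies to both packets through Lemma S4.

*The free solution.* We have $(i\partial_t-H_0)\Phi^0=0$. If $t-t_j\le-\Delta/2$, then almost certainly $D_{y_j}<0$. Otherwise $t-t_{j-1}\ge\Delta/2$, and almost certainly $D_{y_{j-1}}>0$. In either case the last indicator in (S1) vanishes. This proves the claim for $b=0$.

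*The reflected solution.* If $|t-t_j|\ge\Delta/2$, then almost certainly $D_{y_j}<0$ in $\Phi^1(t)$, so $w_{y_j,M}$ can be dropped. If this holds for all $j\ge1$, then also $(i\partial_t-H_0)\Phi^1=0$, and we are done.

Otherwise there is exactly one $j\ge1$ with $|t-t_j|<\Delta/2$. For this $j$, the following hold almost certainly:

- $y_j$ and $y_{j-1}$ are $M$-focused, by Lemma S2(ii).
- $D_{y_{j-1}}<0$, by Lemma S2(i). For $j=1$ this uses the flipped trajectory.
- $N_{y_j+Z}\le M$, by Lemma S5(i). Indeed, for large $K$, Lemma S1(i) gives $\sqrt\mu\le M^{1/4}+C\sqrt{M/K}\le\sqrt M/2$.

It follows that

$$
w_{y_j,M}\Phi^1=5M\,\mathbf 1[D_{y_j}\ge0]\,\Phi^1+O(M^{1-10d}). \tag{S12}
$$

On the other hand, $(i\partial_t-H_0)\Phi^1$ is the vector (S9) with $\chi_j$ replaced by $iP\chi'(s)$, where $s=t-t_j$. Apply Lemma S4 to $iP\chi'(s)/(5M)$ and to $P\chi(s)$; the vector $\Xi$ is the same for both. By (S6) and Lemma S2(iii),

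$$
\begin{aligned}
(i\partial_t-H_0)\Phi^1&=5M\,\big[\Gamma(\mathbf 1_R)\,\mathbf 1[D\ge0]\,\psi^{\rm refl}(s)\big]\otimes\Xi+O(M^{1-10d}),\\
\Phi^1&=\big[\Gamma(\mathbf 1_R)\,\psi^{\rm refl}(s)\big]\otimes\Xi+O(M^{-10d}),
\end{aligned}
$$

where the packet and $D$ are translated to $y_j$. When all particles of the packet lie in $R=Q_{2k}(y_j)$, we have $D=D_{y_j}$. So the first line agrees with (S12) up to $O(M^{1-10d})$. ∎

## F. Main result

*Proof of Theorem 1.* Let $t=T+t_*$ be the total duration. Then $T\le t\le2T\le M^2$. By Proposition S8 and Duhamel's formula,

$$
\big\|e^{-itH}\Phi^b(-T)-\Phi^b(t_*)\big\|=O(M^{3-7d})=O(M^{-11}),\qquad b=0,1. \tag{S13}
$$

There is no domain issue, since $H$ is relatively bounded by $N$.

*The receiver.* Let $A=\mathbf 1[D_{y_L}<0]$. By Lemmas S4 and S2(i), the vectors $A\Phi^0(t_*)$ and $(1-A)\Phi^1(t_*)$ are negligible.

*The sender.* Let $o=\delta_1\otimes g\in E_0$. Reversing the sign of the orbital $o$ turns $\psi$ into $(-1)^{N_{e_1+S}}\psi$.

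The overlap of $o$ with $\Theta(\bigoplus_{j\ge1}E_j)$ is $O(\Delta^{K/4})$ by Lemma S1(iii). Its overlap with $\varphi(0)$ has standard deviation $O(M^{-50d})$ by Lemma S3(i). By telescoping and (S10), reversing the sign of the orbital $G(-T)o$ therefore maps $\Phi^0(-T)$ to $\Phi^1(-T)$, up to a negligible error.

Let $Y=Q_{10T}(0)$, and let $o'$ be the normalization of $\mathbf 1_YG(-T)o$. By (S2), $\|o'-G(-T)o\|=O(M^{-\infty})$. Hence the self-adjoint unitary

$$B_0=(-1)^{a^*(o')a(o')}\in\mathcal B_Y$$

also maps $\Phi^0(-T)$ to $\Phi^1(-T)$, up to a negligible error.

*Bounded occupation numbers.* Let $\Pi_X=\prod_{x\in X}\mathbf 1[n_x\le q]$. Lemma S5(ii) gives

$$\|(1-\Pi_\Lambda)\Phi^b(-T)\|=O(M^{-7d}).$$

Put $\widetilde\Psi=\Pi_\Lambda\Phi^0(-T)$ and $\widetilde B=\Pi_YB_0\Pi_Y$. Then $\|\widetilde B\widetilde\Psi-\Phi^1(-T)\|=O(M^{-7d})$.

Define $B=1-2\cdot\mathbf 1[\widetilde B<0]$. This is a self-adjoint unitary in $\mathcal B_Y$. It preserves $\mathcal F_q$ and does not depend on $\xi$. Since $\widetilde B$ is a self-adjoint contraction,

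$$
\|(B-\widetilde B)\widetilde\Psi\|^2=\|(1-|\widetilde B|)\widetilde\Psi\|^2\le\|\widetilde\Psi\|^2-\|\widetilde B\widetilde\Psi\|^2=O(M^{-7d}).
$$

Combining these estimates with (S13), we obtain for large $M$

$$
\|Ae^{-itH}\widetilde\Psi\|^2+\|(1-A)e^{-itH}B\widetilde\Psi\|^2\le M^{-2}\|\widetilde\Psi\|^2 .
$$

Both sides are expectations over $\xi$ and sums over particle-number sectors. So the inequality holds for some sample of $\xi$ and some sector in which $\widetilde\Psi$ is nonzero. Let $\Psi$ be the normalization of that component. Since $M^{-2}\le1/t$, this proves (2).

*The distance.* Translate the whole construction by $-y_L$. This leaves $H$ unchanged and turns $A$ into the fixed projection $\mathbf 1[D_0<0]\in\mathcal B_Q$. We have $\operatorname{diam}Y\le20t$ and, for large $M$,

$$
\operatorname{dist}(Q,Y)\ge KL-10T-2K\ge M^{\frac{1+\delta}{d-1}+1-2\delta},\qquad t\le2M^{\frac{1+\delta}{d-1}+\delta}.
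$$

The ratio of the two exponents tends to $d$ as $\delta\to0$. Choose $\delta$ so that it exceeds $d-\varepsilon$. Letting $M$ run through the sequence $(M_i)$ completes the proof. ∎
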